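# Flexibility and Dynamic Programming

Claude

*Autonomous unpublished manuscript*

## Abstract

We study an agent who ranks infinite-horizon consumption problems while uncertain about her future tastes. Her preference satisfies weak order, semicontinuity, independence, and a *dominance* axiom if and only if she behaves as if she solves a Bellman equation driven by a subjective Markov process of tastes, discount factors, and news. The state space is unrestricted, and the law of the normalized process is uniquely identified. The result rests on an extension of the Dekel–Lipman–Rustichini theorem on preference for flexibility from finitely many prizes to any compact metric prize space. Their axioms still deliver a unique countably additive measure over ex post utilities, provided these may be upper semicontinuous. With continuous utilities the theorem is false.

## 1. Introduction

People keep their options open because they do not know what they will want. When the horizon is long, they also do not know what they will learn about their later wants, or when they will learn it.

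Consider a household choosing between a liquid account and a savings plan with a fixed withdrawal schedule. Its needs may be persistent, its patience may fluctuate, and it may hear of an expense years before the expense falls due. An economist would describe all this by a stochastic process and value each plan by dynamic programming. The process, however, is not observed. Which rankings of plans are consistent with *some* such process, and how much of the process does the ranking reveal?

For a single future decision with finitely many prizes, Dekel, Lipman, and Rustichini (2001, henceforth DLR) answer both questions. A continuous preference over menus of lotteries that satisfies independence and favors larger menus is an average of maximized expected utilities, and the averaging measure is unique after normalization. Their theorem cannot simply be iterated. In a dynamic problem a prize includes tomorrow's menu, so there are infinitely many prizes even when there are only two goods. Existing infinite-horizon results therefore add axioms that confine the decision maker's (DM's) uncertainty to a finite or finite-dimensional set.

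This paper removes that restriction. Our key axiom, *dominance*, says that an option has no flexibility value if it differs from an available option only by shrinking the continuation menu, by changing the correlation between consumption and continuation, or by changing the date at which a coin is tossed. The axiom is silent on what the DM is uncertain about. Together with standard axioms, it characterizes the model

$$U_s(c,x)=(1-\delta(s))\,u_s(c)+\delta(s)\int \max_{p\in x}U_{s'}(p)\,\Pi(s,ds'),$$

where $c$ is current consumption, $x$ is the continuation problem, and $s$ is a subjective state with transition kernel $\Pi$.

The main obstacle is the one-period problem with infinitely many prizes, where the literal extension of DLR's theorem fails.

**Example 1.** A household will need at least $\theta$ units of a good, with $\theta$ uniform on $[0,1]$. It learns $\theta$ and then chooses from a menu $A$ of lotteries over quantities in $[0,1]$. It values $A$ by the probability of meeting its need,

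$$\int_0^1\max_{p\in A}p([\theta,1])\,d\theta .$$

This preference is continuous and satisfies all of DLR's axioms, including monotonicity. Yet no countably additive measure over continuous utilities represents it (Appendix D.3). $\square$

Section 3 shows that upper semicontinuous utilities, such as the step functions in the example, are exactly what is needed. Theorem 1 gives existence and uniqueness of the measure for every compact metric prize space. Its hypotheses are inherited by almost every ex post ranking of continuation problems, so it can be applied again at each date. This yields the Bellman equation (Theorem 2) and the identification of the subjective process (Theorem 3). Section 4 characterizes stationary preferences and determines when utilities can be taken to be continuous.

### 1.1 Related Literature

The study of preference for flexibility begins with Kreps (1979). The additive representation with finitely many prizes is due to DLR, as corrected by Dekel, Lipman, Rustichini, and Sarver (2007, henceforth DLRS). For compact metric prize spaces, the strongest general result we know is that of Krishna and Sadowski (2014). It provides a finitely additive measure over continuous utilities and does not identify it. Theorem 1 provides countable additivity and uniqueness, and Example 1 shows that the space of utilities has to change. Epstein and Seo (2009) identify a distribution over upper semicontinuous ex post preferences, but they use rankings of *random* menus and do not require ex post expected utility.

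Our dynamic domain is that of Gul and Pesendorfer (2004). On this domain, Higashi, Hyogo, and Takeoka (2009) characterize i.i.d. shocks to the discount factor. We adopt their way of writing the Bellman equation, and our key axiom is a relative of their marginal dominance. Krishna and Sadowski (2014) characterize taste shocks that are transient given an observable state. Their axiom of continuation strategic rationality rules out subjective uncertainty about the ranking of continuation problems. Krishna and Sadowski (2021) allow persistence, with finitely many tastes that themselves form a Markov chain. We impose no finiteness and allow the state to carry information beyond the current taste. We do not treat observable states.

Takeoka (2007) identifies a subjective decision tree in a three-period model. Frick, Iijima, and Strzalecki (2019) and Lu and Saito (2020) study evolving utilities using stochastic choice from menus, which is a different primitive.

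Our proofs use several familiar devices. The passage to differences of support functions and the argument for indifference to convexification come from DLR and DLRS. Building a random semicontinuous function from its maxima on small sets follows the theory of capacities and random sets (Choquet, 1954; Molchanov, 2017). The uniqueness argument adapts the test acts of Lu (2016), and value iteration from above is that of negative dynamic programming (Strauch, 1966).

Section 2 sets up the model, Section 3 contains the main results, Section 4 treats stationarity and continuity, and Section 5 concludes. Proofs are in the Appendix.

## 2. Model

**Lotteries and menus.** Let $Z$ be a compact metric space with at least two points. The set $\Delta(Z)$ of Borel probability measures carries the Kantorovich metric

$$d_K(p,q)=\sup\Big\{\int f\,dp-\int f\,dq:\ f\text{ is 1-Lipschitz}\Big\},$$

which induces weak convergence. We identify a prize with its degenerate lottery. A *menu* is a nonempty compact subset of $\Delta(Z)$. The set $\mathcal M(Z)$ of menus carries the Hausdorff metric $d_H$ and the mixtures $\alpha A+(1-\alpha)B=\{\alpha p+(1-\alpha)q:p\in A,\ q\in B\}$. A preference on $\mathcal M(Z)$ is *nontrivial* if it ranks some pair strictly.

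**Ex post utilities.** Let $\mathcal U(Z)$ be the set of upper semicontinuous (usc) functions $u:Z\to[-\infty,0]$ with $\max u=0$. We use the convention $0\cdot(-\infty)=0$ and write

$$u(p):=\int u\,dp,\qquad \sigma_A(u):=\max_{p\in A}u(p).$$

The set $\mathcal U(Z)$ carries the $\sigma$-algebra generated by the functions $\sigma_A$. For a lottery $p^\circ$, let $\mathcal U(Z,p^\circ):=\{u\in\mathcal U(Z):u(p^\circ)=-1\}$. This normalization fixes the origin and the unit of utility. All measures below are countably additive.

**Definition 1.** Fix $p^\circ\in\Delta(Z)$ with full support. An **additive EU representation** of a preference on $\mathcal M(Z)$ is a probability measure $\nu$ on $\mathcal U(Z,p^\circ)$ such that

$$V(A)=\int\sigma_A(u)\,\nu(du)\tag{1}$$

is finite for every $A$ and represents the preference.

**Infinite-horizon problems.** Let $C$ be a compact metric consumption space with at least two points. Let $X_0$ be a single point and $X_{n+1}:=\mathcal M(C\times X_n)$. Deleting the last period maps $X_{n+1}$ to $X_n$, and $X$ denotes the inverse limit. By Gul and Pesendorfer (2004, Theorem A1), $X$ is compact and metrizable and is canonically homeomorphic to $\mathcal M(C\times X)$. Under this homeomorphism, the projection of $x$ on $X_{n+1}$ is obtained by projecting the continuation problems in its lotteries on $X_n$. We identify $X$ with $\mathcal M(C\times X)$.

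Fix $r\in\Delta(C)$ with full support. We use the following problems:

- $x^*:=\Delta(C\times X)$ leaves every option open.
- $x^\circ:=\{q^\circ\}$, where $q^\circ$ draws consumption from $r$ and continues with $x^\circ$.
- $cx:=\{(c,x)\}$ imposes $c$ for one period and continues with $x$. Imposing $c$ for $n$ periods gives $c^nx$, with $c^0x=x$.

### 2.1 Subjective Dynamic Programming

The DM ranks problems before any uncertainty is resolved. Each period then has three stages:

1. She privately observes a state $s$.
2. She selects a lottery from her current problem.
3. The lottery determines her consumption and her next problem.

An *environment* $(S,\mu,\Pi,u,\delta)$ consists of a measurable space $S$, a probability measure $\mu$ and a Markov kernel $\Pi$ on $S$, and measurable maps $s\mapsto u_s\in\mathcal U(C,r)$ and $\delta:S\to[0,1]$. Let $(s_t)_{t\ge1}$ be the Markov chain with initial law $\mu$ and kernel $\Pi$. The Bellman equation

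$$U_s(c,x)=(1-\delta(s))\,u_s(c)+\delta(s)\int\sigma_x(U_{s'})\,\Pi(s,ds')\tag{2}$$

has exactly one measurable solution $s\mapsto U_s\in\mathcal U(C\times X)$, and it is the limit of the finite-horizon values (Lemma 6).

**Definition 2.** A **Markov representation** of a preference on $X$ is an environment such that $\mathbb E[\delta(s_1)\cdots\delta(s_n)]\to0$ and

$$V(x)=\int\sigma_x(U_s)\,\mu(ds)\tag{3}$$

is finite for every $x$ and represents the preference.

The state may record the whole history of signals, so the Markov property does not limit the serial dependence of tastes.

## 3. Characterization

### 3.1 Axioms

The first four axioms apply to a preference $\succsim$ on any $\mathcal M(Z)$, and in particular on $X$.

**Axiom 1 (Weak Order).** $\succsim$ is complete and transitive.

**Axiom 2 (Semicontinuity).**

1. If $A\succ B\succ D$, then $\alpha A+(1-\alpha)D\succ B\succ\alpha'A+(1-\alpha')D$ for some $\alpha,\alpha'\in(0,1)$.
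2. For every $A$, the set $\{B:B\succsim A\}$ is closed.

**Axiom 3 (Independence).** $A\succ B$ implies $\alpha A+(1-\alpha)D\succ\alpha B+(1-\alpha)D$ for every menu $D$ and $\alpha\in(0,1]$.

**Axiom 4 (Flexibility).** $A\supseteq B$ implies $A\succsim B$.

For a weak order, Axiom 2 is implied by the usual *continuity* axiom, which requires both upper and lower contour sets to be closed. The last axiom uses the structure of $X$.

**Definition 3.** For $p,q\in\Delta(C\times X)$, we say that $q$ *dominates* $p$ if $q=p$ or one of the following holds for some $c,c'\in C$, $x,y\in X$, and $\alpha\in[0,1]$:

(a) $q=\frac12(c,x)+\frac12(c',y)$ and $p=\frac12(c,y)+\frac12(c',x)$;

(b) $\{p,q\}=\{\alpha(c,x)+(1-\alpha)(c,y),\ (c,\alpha x+(1-\alpha)y)\}$;

(c) $q=(c,x)$, $p=(c,y)$, and $x\supseteq y$.

**Axiom 5 (Dominance).** If every lottery in $y$ is dominated by some lottery in $x$, then $c^nx\succsim c^ny$ for all $c\in C$ and $n\ge0$.

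Clauses (a) and (b) are symmetric in $p$ and $q$. They correspond to the familiar requirements of separability and indifference to timing. Clause (c) says that the DM never expects to want a smaller continuation problem. She may still value a choice between $(c,x)$ and $(c,y)$ when neither problem contains the other, which is what continuation strategic rationality forbids. Taking $n=0$ shows that dominance implies flexibility.

### 3.2 Representation Theorems

We begin with a single future decision.

**Theorem 1.** *Let $Z$ be a compact metric space and let $p^\circ$ have full support. A nontrivial preference on $\mathcal M(Z)$ has an additive EU representation if and only if it satisfies weak order, semicontinuity, independence, and flexibility. The measure $\nu$ is unique.*

When $Z$ is finite, every element of $\mathcal U(Z,p^\circ)$ is real-valued, and this is the DLR–DLRS theorem for monotone preferences.

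The proof is in Appendix B. Its idea is to use menus that let the DM choose freely inside small closed sets of prizes. Such menus depend on an ex post utility only through its maxima on those sets. The preference defines a positive linear functional of these maxima, and a suitable weighting places them in a compact space where the Riesz theorem applies. Shrinking the sets then produces a usc utility.

Our main result applies this theorem at every date.

**Theorem 2.** *A nontrivial preference on $X$ has a Markov representation if and only if it satisfies weak order, semicontinuity, independence, and dominance.*

The proof is in Appendix C. Theorem 1 gives a measure over utilities on $C\times X$. Dominance forces almost every such utility to be the sum of a consumption utility and an affine, monotone, usc value of continuation problems. That value has its own unique representing measure, which becomes the transition kernel after a change of scale.

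### 3.3 Uniqueness of the Representation

Nothing after a date with $\delta(s_t)=0$ affects the value of a problem. Let $\tau$ be the first such date, with $\tau=\infty$ if there is none. The *preference process* of a Markov representation is $(U_{s_t})_{t\le\tau}$, sent to a cemetery state after $\tau$.

**Theorem 3.** *Fix $r$. Two Markov representations represent the same preference if and only if their preference processes have the same law. Moreover, almost surely, for every finite $t\le\tau$,*

$$\delta(s_t)=-\max_{c}U_{s_t}(c,x^\circ),\qquad (1-\delta(s_t))\,u_{s_t}=U_{s_t}(\cdot,x^*).$$

See Appendix D.1 for the proof. The initial ranking therefore identifies the joint law of discount factors and weighted consumption utilities over time. As in DLR, probabilities are identified relative to a normalization of utility.

The ranking also reveals the timing of information. Suppose there are two goods, $r$ is uniform, $\delta\in(0,1)$ is constant, and a fair coin determines the favorite good each day. Consider the problem whose only constraint is that the good for day 2 must be chosen on day 1. Its value is $-\delta(1-\delta)$ if the DM learns each day's favorite on that day, and $0$ if she learns it a day ahead. The two DMs have the same process of tastes but different preference processes.

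## 4. Stationarity and Continuity

### 4.1 Stationarity

**Axiom 6 (Stationarity).** $x\succsim y$ if and only if $cx\succsim cy$, for all $c\in C$ and $x,y\in X$.

Under stationarity, dominance needs to be imposed only for $n=0$.

**Proposition 1.** *A preference with a Markov representation satisfies stationarity if and only if it has a Markov representation such that, for some $\beta\in(0,1)$,*

$$\int\delta(s)\,\Pi(s,\cdot)\,\mu(ds)=\beta\mu.\tag{4}$$

See Appendix D.2 for the proof. Condition (4) says that $\mu$ is quasi-stationary for the chain that survives each period with probability $\delta(s)$.

Suppose in addition that some $g>0$ satisfies $\int g\,d\mu=1$ and $\delta(s)\int g\,d\Pi(s,\cdot)=\beta g(s)$. Then $U_s/g(s)$ solves a Bellman equation with the constant discount factor $\beta$ and the Markov kernel $\delta(s)g(s')\Pi(s,ds')/(\beta g(s))$, for which $g\mu$ is invariant. The Perron–Frobenius theorem supplies such a $g$ when $S$ is finite, $\Pi$ is irreducible, and $\delta>0$.

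### 4.2 Continuous Utilities

With finitely many goods, discontinuous utilities are needed only in the proof.

**Proposition 2.** *Suppose $C$ is finite. In any Markov representation, $V$ is continuous and $U_s$ is real-valued and continuous for $\mu$-almost every $s$. Hence Theorem 2 remains true with continuity in place of semicontinuity.*

For general prize spaces, continuity of the preference is not enough, by Example 1. The missing property is a Lipschitz condition of the kind introduced by DLRS.

**Proposition 3.** *In an additive EU representation, the following are equivalent:*

1. *$\nu$ is concentrated on real-valued continuous utilities and $\int\|u\|_\infty\,d\nu<\infty$.*
2. *For some metric on $Z$ that generates its topology, $V$ is Lipschitz in the induced metric $d_H$.*

See Appendices D.4 and D.5 for the proofs.

## 5. Conclusion

The additive theory of preference for flexibility does not require finitely many prizes. Once ex post utilities are allowed to be upper semicontinuous, the representing measure exists and is unique on any compact metric prize space. The theory can then be applied recursively, and four axioms exhaust the implications of additively separable dynamic programming with exogenous private shocks. Our argument uses monotonicity throughout, so it does not cover a preference for commitment.

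---

## Appendix A. Preliminaries

Call $W:\mathcal M(Z)\to[-\infty,0]$ *regular* if it is affine under mixtures, monotone under inclusion, and usc, and if $W(\Delta(Z))=0$.

Given a finite cover $(F_j)_{j\in J}$ of $Z$ by nonempty closed sets and $y\in[-\infty,0]^J$, the associated *step function* is $z\mapsto\max\{y_j:z\in F_j\}$. It is usc.

**Lemma 1.** *Let $u,u_n:Z\to[-\infty,0]$ be usc and let $A$ be a menu.*

*(a) If $u\in\mathcal U(Z)$, then $A\mapsto\sigma_A(u)$ is regular. So is $A\mapsto\int\sigma_A\,d\nu$ for every finite measure $\nu$ on $\mathcal U(Z)$.*

*(b) If $u_n\downarrow u$, then $\sigma_A(u_n)\downarrow\sigma_A(u)$.*

*(c) For a fixed cover, the value of $\sigma_A$ at the step function of $y$ is Borel in $y$.*

*(d) If $u(p)=0$ for some $p$ with full support, then $u\equiv0$.*

*Proof.* The map $p\mapsto u(p)$ is affine and usc on the compact set $\Delta(Z)$. This and Fatou's lemma give (a).

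For (b), the sets $\{p\in A:u_n(p)\ge\lim_k\sigma_A(u_k)\}$ are nonempty, compact, and nested. Apply monotone convergence at a common point.

For (c), the map is 1-Lipschitz in the supremum norm on real vectors. The general case follows by truncating $y$ at $-k$ and using (b).

For (d), the set $\{u=0\}$ is closed and has full measure. $\square$

**Cells.** For each $n\ge1$, fix a finite cover of $Z$ by nonempty open sets of diameter at most $1/n$, with each cover refining the previous one. The closures $(F_t)_{t\in T_n}$ of these sets are the *level-$n$ cells*. Let $T$ be the disjoint union of the $T_n$.

For $y\in[-\infty,0]^T$, let $u_y^n$ be the step function of $(y_t)_{t\in T_n}$. If $u$ is usc and $y_t=\max_{F_t}u$ for all $t$, then $u_y^n\downarrow u$. In particular, a usc function is determined by its maxima on cells.

For a finitely supported $b\in\mathbb R_+^T$ with $\sum_tb_t\le1$, define

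$$\Phi(b):=\sum_tb_t\,\Delta(F_t)+\Big(1-\sum_tb_t\Big)\Delta(Z).$$

Let $\mathcal B$ be the family of nonempty compact sets of such vectors that have a common finite support. For $B\in\mathcal B$, define the menu $\Phi(B):=\bigcup_{b\in B}\Phi(b)$ and the function

$$g_B(y):=\max_{b\in B}b\cdot y,\qquad y\in Y:=(-\infty,0]^T.$$

For a menu $A$, let $B_n(A):=\{b\in\Delta(T_n):\Phi(b)\cap A\ne\emptyset\}$.

**Lemma 2.**

*(a) $\Phi(\alpha B+(1-\alpha)B')=\alpha\Phi(B)+(1-\alpha)\Phi(B')$. Also, $b\ge b'$ implies $\Phi(b)\subseteq\Phi(b')$.*

*(b) For each $B\in\mathcal B$ there is $\alpha\in(0,1)$ with $\alpha\Phi(B)+(1-\alpha)\Phi(\operatorname{co}B)=\Phi(\operatorname{co}B)$.*

*(c) $B_n(A)\in\mathcal B$, $A\subseteq\Phi(B_n(A))$, and $\Phi(B_n(A))\to A$.*

*(d) $g_{B_n(A)}(y)=\sigma_A(u_y^n)$ for all $y\in Y$.*

*Proof.* Part (a) holds because each $\Delta(F_t)$ is a convex subset of $\Delta(Z)$.

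For (b), suppose $B$ is supported on $m\ge1$ coordinates. Every point of $\operatorname{co}B$ is a convex combination of $m+1$ points of $B$, one of which has weight at least $\alpha:=1/(m+1)$. So $\alpha B+(1-\alpha)\operatorname{co}B=\operatorname{co}B$, and (a) applies.

For (c), $B_n(A)$ is the projection of a closed subset of $\Delta(T_n)\times\prod_{t\in T_n}\Delta(F_t)$, so it is compact. Partition $Z$ into Borel sets $E_t\subseteq F_t$, $t\in T_n$. Every $p\in A$ belongs to $\Phi(b)$ for $b_t=p(E_t)$, which gives nonemptiness and the inclusion. For $b\in\Delta(T_n)$, the set $\Phi(b)$ has diameter at most $1/n$, which gives convergence.

For (d), if $p\in\Phi(b)\cap A$ with $b\in\Delta(T_n)$, then $u_y^n(p)\ge b\cdot y$, because $u_y^n\ge y_t$ on $F_t$. Conversely, choose the partition so that $u_y^n=y_t$ on $E_t$. Then each $p\in A$ satisfies $u_y^n(p)=b\cdot y$ for $b=(p(E_t))_t\in B_n(A)$. $\square$

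## Appendix B. Proof of Theorem 1

**Lemma 3.** *A preference satisfying Axioms 1–4 has a real-valued regular representation. Any two real-valued affine representations of a nontrivial preference are positive affine transformations of each other.*

*Proof.* Let $B\in\mathcal B$ and take $\alpha$ from Lemma 2(b). If $\Phi(\operatorname{co}B)\succ\Phi(B)$, then mixing both sides with the convex menu $\Phi(\operatorname{co}B)$ gives $\Phi(\operatorname{co}B)\succ\Phi(\operatorname{co}B)$, which is impossible. Hence $\Phi(B)\succsim\Phi(\operatorname{co}B)$.

For any menu $A$, flexibility now gives

$$\Phi(B_n(A))\succsim\Phi(\operatorname{co}B_n(A))\succsim\overline{\operatorname{co}}\,A.$$

Axiom 2 and Lemma 2(c) yield $A\succsim\overline{\operatorname{co}}\,A$. By flexibility, $A\sim\overline{\operatorname{co}}\,A$.

The convex menus form a mixture set. A weak order on a mixture set that satisfies Axiom 3 and part 1 of Axiom 2 has a real-valued affine representation $V$ (Fishburn, 1970, Theorem 8.4). Extend it by $V(A):=V(\overline{\operatorname{co}}\,A)$ and normalize $V(\Delta(Z))=0$. The extension is affine and monotone and represents $\succsim$. Its range is an interval, so each set $\{V\ge a\}$ is empty, the whole space, or an upper contour set. Thus $V$ is usc.

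If $V'$ is another affine representation, then $V'=\varphi\circ V$, where $\varphi$ is strictly increasing and preserves mixtures on the range of $V$. $\square$

The next lemma allows the value $-\infty$, which Appendix C requires.

**Lemma 4.** *Let $p^\circ$ have full support, and let $W$ be regular with $W(\{p^\circ\})>-\infty$. Then there is a finite measure $\nu$ on $\mathcal U(Z,p^\circ)$ such that $W(A)=\int\sigma_A\,d\nu$ for every menu $A$.*

*Proof.* **Step 1: A positive linear functional.** Each cell has nonempty interior, so $\alpha:=p^\circ(F_t)>0$. Since $p^\circ\in\alpha\Delta(F_t)+(1-\alpha)\Delta(Z)$, we have $W(\{p^\circ\})\le\alpha W(\Delta(F_t))$. Hence $W(\Delta(F_t))$ is finite. By affinity and monotonicity, $W(\Phi(B))$ is finite for all $B\in\mathcal B$. Lemma 2(b) then gives $W(\Phi(B))=W(\Phi(\operatorname{co}B))$.

We claim that

$$g_B\le g_{B'}\text{ on }Y\quad\Longrightarrow\quad W(\Phi(B))\le W(\Phi(B')).\tag{5}$$

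Let $J$ be a finite set of coordinates supporting $B$ and $B'$. Suppose some $b\in B$ lies outside the closed convex set $\operatorname{co}B'+\mathbb R_+^J$. A separating vector $y$ must be nonpositive, and it satisfies $b\cdot y>g_{B'}(y)$. This contradicts the premise. So every $b\in B$ is at least as large as some point of $\operatorname{co}B'$. Thus $\Phi(B)\subseteq\Phi(\operatorname{co}B')$, which proves (5).

Let $\mathcal G$ be the set of functions $k(g_B-g_{B'})$ on $Y$, with $k>0$ and $B,B'\in\mathcal B$. It is a vector space because $B\mapsto g_B$ is affine. Define

$$\Lambda\big(k(g_B-g_{B'})\big):=k\big[W(\Phi(B))-W(\Phi(B'))\big].$$

An inequality $k(g_B-g_{B'})\le l(g_D-g_{D'})$ is equivalent to $g_{\alpha B+(1-\alpha)D'}\le g_{\alpha B'+(1-\alpha)D}$, where $\alpha=k/(k+l)$. By (5) and Lemma 2(a), $\Lambda$ is therefore well defined, monotone, and linear. The coordinate function $y_t$ belongs to $\mathcal G$, and $\Lambda(y_t)=W(\Delta(F_t))$.

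**Step 2: A measure on maxima.** Choose weights $w_t>0$ with $\sum_tw_t|W(\Delta(F_t))|\le1$, and let

$$K:=\Big\{y\in Y:\sum_tw_t|y_t|\le1\Big\}.$$

This set is compact and metrizable in the product topology. Each $g\in\mathcal G$ is continuous and positively homogeneous, and depends on a finite set $J$ of coordinates. Therefore

$$g(y)\le\Big(\max_Kg\Big)\sum_{t\in J}w_t|y_t|\qquad\text{for all }y\in Y.$$

The right side belongs to $\mathcal G$, and $\max_Kg\ge g(0)=0$. Applying $\Lambda$ gives $\Lambda(g)\le\max_Kg$. In particular, $\Lambda(g)$ depends only on the restriction of $g$ to $K$.

By the Hahn–Banach theorem, $\Lambda$ extends to a linear functional on the continuous functions on $K$ that is bounded above by the maximum. By the Riesz theorem, there is a probability measure $\lambda$ on $K$ with

$$W(\Phi(B))=\int g_B\,d\lambda\qquad\text{for all }B\in\mathcal B.\tag{6}$$

**Step 3: From maxima to utilities.** Suppose $F_{t'}\subseteq F_t$, and let $B$ consist of the unit vectors at $t$ and $t'$. Then $\Phi(B)=\Delta(F_t)$, so (6) gives $\int\max\{y_t,y_{t'}\}\,d\lambda=\int y_t\,d\lambda$. Hence $y_{t'}\le y_t$ almost surely. Similarly, $\Phi(\Delta(T_n))=\Delta(Z)$ gives $\max_{t\in T_n}y_t=0$ almost surely.

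These are countably many conditions. Wherever all of them hold, the functions $u_y^n$ decrease in $n$, because the covers are refining, and have maximum zero. By Lemma 1(b)–(c), their limit $u_y$ belongs to $\mathcal U(Z)$ and is measurable in $y$.

Since $W$ is monotone and usc, Lemma 2(c)–(d), equation (6), and monotone convergence give

$$W(A)=\lim_nW(\Phi(B_n(A)))=\lim_n\int\sigma_A(u_y^n)\,d\lambda=\int\sigma_A(u_y)\,d\lambda.$$

Finally, let $N(y):=-u_y(p^\circ)$. Its integral is $-W(\{p^\circ\})<\infty$. Where $N(y)=0$, we have $u_y\equiv0$ by Lemma 1(d). Restrict the measure $N\,d\lambda$ to $\{0<N<\infty\}$, and let $\nu$ be its image under $y\mapsto u_y/N(y)$. $\square$

The next lemma does not require $p^\circ$ to have full support.

**Lemma 5.** *Let $p^\circ\in\Delta(Z)$, and give an arbitrary set $\mathcal K\subseteq\mathcal U(Z,p^\circ)$ the trace $\sigma$-algebra. A finite measure $\nu$ on $\mathcal K$ is determined by the function $W(A)=\int\sigma_A\,d\nu$. If $\nu$ depends on a parameter and every $W(A)$ is measurable in that parameter, then $\nu$ is a kernel.*

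*Proof.* For $a\in[0,1]$, let $D_a:=a\{p^\circ\}+(1-a)\Delta(Z)$, so that $\sigma_{D_a}=-a$ on $\mathcal K$. Let $E_A:=\{u\in\mathcal K:\sigma_A(u)<-1/2\}$. Since $\sigma_{A\cup D_a}=\max\{\sigma_A,-a\}$, bounded convergence gives

$$\nu(E_A)=\lim_{k\to\infty}k\big[W(A\cup D_{1/2})-W(A\cup D_{1/2+1/k})\big].$$

We have $E_A\cap E_B=E_{A\cup B}$ and $E_{\{p^\circ\}}=\mathcal K$. For $m\ge0$, choose $\alpha\in(0,1)$ and $a\in[0,1]$ with $\alpha m+(1-\alpha)a=1/2$. Then $\{\sigma_A<-m\}=E_{\alpha A+(1-\alpha)D_a}$. So the sets $E_A$ form a generating $\pi$-system, and both claims follow from the $\pi$–$\lambda$ theorem. $\square$

*Proof of Theorem 1.* A function $V$ as in Definition 1 is real-valued and regular by Lemma 1(a), so the axioms are necessary.

Conversely, Lemmas 3 and 4 give a representation of the form (1) with a finite measure. The measure is nonzero by nontriviality, so it can be rescaled to a probability.

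Two additive EU representations have the same $V$ by Lemma 3, since both assign $0$ to $\Delta(Z)$ and $-1$ to $\{p^\circ\}$. They have the same $\nu$ by Lemma 5. $\square$

## Appendix C. Proof of Theorem 2

Let $x^{(0)}:=x^*$. Obtain $x^{(n+1)}$ from $x$ by replacing every continuation problem $z$ in its lotteries with $z^{(n)}$. By induction, $x\mapsto x^{(n)}$ is continuous, and $x^{(n)}$ has the same projection on $X_n$ as $x$. Hence $x^{(n)}\to x$. By construction,

$$\sigma_{x^{(n+1)}}(U)=\max_{p\in x}\int U(c,z^{(n)})\,p(dc,dz).\tag{7}$$

**Lemma 6.** *In any environment, (2) has exactly one measurable solution $s\mapsto U_s\in\mathcal U(C\times X)$. It is the decreasing limit of the iterates $U^n$ of (2) started at $U^0=0$. Moreover,*

$$U_s(q^\circ)=-1+\lim_n\mathbb E[\delta(s_1)\cdots\delta(s_n)\mid s_1=s].\tag{8}$$

*Proof.* Given a measurable family in $\mathcal U(C\times X)$, write the right side of (2) as $a_s(c)+v_s(x)$. Here $a_s\in\mathcal U(C)$ and $v_s$ is regular, so the sum belongs to $\mathcal U(C\times X)$.

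We check that the sum is measurable in $s$. For level-$n$ cells $F$ of $C$ and $G$ of $X$, let $x_G:=\bigcup_{x\in G}x$, which is a menu. Assign to $F\times G$ the number $\max_Fa_s+v_s(x_G)$, which is measurable in $s$. If $x\in G$, then $x\subseteq x_G$ and $d_H(x,x_G)\le1/n$. Since $a_s$ is usc and $v_s$ is monotone and usc, the associated step functions decrease to $a_s+v_s$. Measurability follows from Lemma 1(b)–(c).

The iteration is therefore well defined. It is monotone, so $U^n$ decreases to a limit $U$. By Lemma 1(b) and monotone convergence, $U$ is a measurable solution.

If $\widetilde U$ is any solution, then $\widetilde U\le U^n$ for all $n$. Induction using (7) gives $U_s^{n+1}(c,x)=\widetilde U_s(c,x^{(n)})$. Upper semicontinuity of $\widetilde U_s$ now yields $U\le\widetilde U$, so $U=\widetilde U$.

Finally, induction gives $U_s^n(q^\circ)=-1+\mathbb E[\delta(s_1)\cdots\delta(s_n)\mid s_1=s]$, which proves (8). $\square$

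Call $U\in\mathcal U(C\times X)$ *consistent* if $U(q)\ge U(p)$ whenever $q$ dominates $p$.

**Lemma 7.**

*(a) $U$ is consistent if and only if $U(c,x)=a_U(c)+v_U(x)$ with $a_U\in\mathcal U(C)$ and $v_U$ regular. In that case $a_U(c)=U(c,x^*)$ and $v_U(x)=\sigma_{\Delta(C\times\{x\})}(U)$.*

*(b) There are countably many pairs of problems $x_k\subseteq y_k$, with every lottery in $y_k$ dominated by one in $x_k$, such that $U$ is consistent if and only if $\sigma_{x_k}(U)=\sigma_{y_k}(U)$ for all $k$.*

*Proof.* (a) A function of the stated form respects each clause of Definition 3 and satisfies the two formulas. Conversely, let $U$ be consistent. By clause (c), there is $c^*$ with $U(c^*,x^*)=0$. Clause (a), used in both directions, gives $U(c,x)=U(c,x^*)+U(c^*,x)$. The function $U(c^*,\cdot)$ is usc. It is affine by clause (b) and monotone by clause (c).

(b) The set $R$ of pairs $(q,p)$ such that $q$ dominates $p$ is a finite union of continuous images of compact sets, so it is compact. Enumerate the closed balls of $R$ with positive rational radii and centers in a countable dense set. Let $x_k$ be the first projection of the $k$th ball, and let $y_k$ be the union of its two projections.

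A consistent $U$ satisfies the equalities. Conversely, suppose they hold and take $(q,p)\in R$. Along balls that contain $(q,p)$ and shrink to it, $x_k\to\{q\}$. Hence

$$U(p)\le\limsup\sigma_{y_k}(U)=\limsup\sigma_{x_k}(U)\le U(q).\qquad\square$$

*Proof of Theorem 2.* **Necessity.** The function $V$ is real-valued and regular, so Axioms 1–3 hold. Each $U_s$ is consistent by (2) and Lemma 7(a). If every lottery in $y$ is dominated by one in $x$, then $\sigma_x(U_s)\ge\sigma_y(U_s)$ for all $s$. By (2), this inequality passes from $(x,y)$ to $(cx,cy)$, and so to $(c^nx,c^ny)$. Dominance follows.

**Sufficiency.** Fix a full-support lottery $P^\circ$ on $C\times X$. Theorem 1 gives an additive EU representation $\nu$ on $\mathcal U(C\times X,P^\circ)$, with value $V$. Write $h(U):=-U(q^\circ)$.

**Step 1: A kernel.** Let $\mathcal D$ be the set of consistent $U\in\mathcal U(C\times X,P^\circ)$ with $h(U)<\infty$ and $v_U(\{P^\circ\})>-\infty$. It is measurable by Lemma 7. For $U\in\mathcal D$, Lemmas 4 and 5 give a unique finite measure $Q(U,\cdot)$ on $\mathcal U(C\times X,P^\circ)$ such that

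$$v_U(x)=\int\sigma_x(U')\,Q(U,dU')\qquad\text{for all }x.$$

Set $Q(U,\cdot):=0$ for $U\notin\mathcal D$. By Lemma 5, $Q$ is a kernel. Write $Qf(U):=\int f\,dQ(U,\cdot)$ and $\nu_n:=\nu Q^n$.

**Step 2: The kernel stays in $\mathcal D$.** Fix $c\in C$ and let $V_n(x):=V(c^nx)-V(c^nx^*)$, which is finite. We show by induction that

$$V_n(x)=\int\sigma_x\,d\nu_n\quad\text{for all }x,\qquad\text{and}\qquad\nu_n(\mathcal D^c)=0.\tag{9}$$

The first identity holds for $n=0$. Suppose it holds for $n$. Then every $\sigma_x$ is $\nu_n$-integrable. Dominance gives $V_n(x_k)\ge V_n(y_k)$ for the pairs in Lemma 7(b). Since $x_k\subseteq y_k$, it follows that $\sigma_{x_k}=\sigma_{y_k}$ almost everywhere. So $\nu_n$-almost every $U$ is consistent.

The functions $-h(U)$ and $v_U(\{P^\circ\})$ have the form $\sigma_x(U)$, so they are finite almost everywhere. Thus $\nu_n(\mathcal D^c)=0$. Consequently,

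$$V_{n+1}(x)=V_n(cx)-V_n(cx^*)=\int v_U(x)\,\nu_n(dU)=\int\sigma_x\,d\nu_{n+1},$$

which completes the induction.

Let $S$ be the set of $U$ with $Q^n\mathbf 1_{\mathcal D^c}(U)=0$ for all $n\ge0$. Then $S\subseteq\mathcal D$, and $\nu(S)=1$ by (9). For $U\in S$ we have $Q(U,S^c)=0$, and therefore

$$U(c,x)=a_U(c)+\int_S\sigma_x(U')\,Q(U,dU'),\qquad h(U)=-a_U(r)+Qh(U).\tag{10}$$

**Step 3: $h$ is positive on $S$.** Let $S_0:=\{U\in S:h(U)=0\}$. For $U\in S_0$, the second identity in (10) and Lemma 1(d) show that $a_U\equiv0$ and that $Q(U,\cdot)$ is concentrated on $S_0$. Induction using (7) and (10) gives $U(c,x^{(n)})=0$ for all $U\in S_0$ and all $c$, $x$, and $n$. By upper semicontinuity, $U\equiv0$. This contradicts $U(P^\circ)=-1$, so $S_0$ is empty.

**Step 4: Normalization.** Let $H:=\int h\,d\nu=-V(x^\circ)$, which lies in $(0,\infty)$. On $S$, define

$$\mu(dU):=\frac{h(U)\,\nu(dU)}{H},\qquad\delta(U):=\frac{Qh(U)}{h(U)},$$

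$$\Pi(U,dU'):=\frac{h(U')\,Q(U,dU')}{Qh(U)},\qquad u_U:=\frac{a_U}{-a_U(r)}.$$

If $Qh(U)=0$, then $Q(U,\cdot)=0$ by Step 3, and we set $\Pi(U,\cdot):=\mu$. If $a_U(r)=0$, then $a_U\equiv0$, and we let $u_U$ be a fixed element of $\mathcal U(C,r)$. By (10), $\delta(U)\in[0,1]$, and in every case

$$(1-\delta(U))\,u_U=\frac{a_U}{h(U)},\qquad\delta(U)\,\Pi(U,dU')=\frac{h(U')}{h(U)}\,Q(U,dU').\tag{11}$$

By (10) and (11), the family $U\mapsto U/h(U)$ solves (2). It is the only solution by Lemma 6. The corresponding function (3) is $V/H$, which is finite and represents $\succsim$. Its value at $x^\circ$ is $-1$, so (8) gives $\mathbb E[\delta(s_1)\cdots\delta(s_n)]\to0$. $\square$

## Appendix D. Other Omitted Proofs

### D.1 Proof of Theorem 3

The law of $U_{s_1}$ determines $V$, which proves the "if" part.

Conversely, take two Markov representations of the same preference. Each has $V(x^*)=0$ and, by (8), $V(x^\circ)=-1$. By Lemma 3 they have the same $V$.

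For the first representation, let $G:=\{s:U_s(q^\circ)=-1\}$. Since $U_s(q^\circ)\ge-1$ for all $s$, we have $\mu(G)=1$. Evaluating (2) at $q^\circ$ shows that $\Pi(s,G)=1$ whenever $s\in G$ and $\delta(s)>0$. Thus $s_t\in G$ for all $t\le\tau$, almost surely. For $s\in G$, the two formulas in the theorem follow from (2). Define $G'$ in the same way for the second representation, and let

$$\mathcal K:=\{U_s:s\in G\}\cup\{U'_s:s\in G'\}\subseteq\mathcal U(C\times X,q^\circ).$$

By Lemma 5, the two initial laws on $\mathcal K$ coincide.

For $s\in G$, the image of $\delta(s)\Pi(s,\cdot)$ under $s'\mapsto U_{s'}$ is a measure on $\mathcal K$. It has mass $\delta(s)$, and it integrates $\sigma_x$ to $\max_cU_s(c,x)$. The same holds for the second representation. By Lemma 5, this measure depends only on the function $U_s$ and defines a single kernel $\kappa$ on $\mathcal K$ for both representations.

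Given the history of states up to $t\le\tau$, either preference process therefore stops if $\kappa(U_{s_t},\mathcal K)=0$. Otherwise its next value has law $\kappa(U_{s_t},\cdot)/\kappa(U_{s_t},\mathcal K)$. The two processes are Markov chains with the same initial law and the same transitions. $\square$

### D.2 Proof of Proposition 1

Under (4), equations (2) and (3) give $V(cx)=V(cx^*)+\beta V(x)$, so stationarity holds.

Conversely, assume stationarity and use the construction in Appendix C. The affine function $V_1$ in (9) represents $\succsim$ and vanishes at $x^*$. By Lemma 3, $V_1=\beta V$ for some $\beta>0$. Lemma 5 gives $\nu Q=\beta\nu$, and (11) turns this into (4). Iterating (4) gives $\mathbb E[\delta(s_1)\cdots\delta(s_n)]=\beta^n$, so $\beta<1$. $\square$

### D.3 Details for Example 1

Let $p^\circ$ be Lebesgue measure and $u_\theta:=\mathbf 1_{[\theta,1]}-1$. The preference has the additive EU representation $\nu$ given by the law of $u_\theta/\theta$ when $\theta$ has density $2\theta$. It therefore satisfies Axioms 1–4.

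For $\varepsilon>0$, a piecewise linear test function gives $p([\theta,1])\le q([\theta-\varepsilon,1])+d_K(p,q)/\varepsilon$. Hence the integrals in Example 1 for two menus $A$ and $B$ differ by at most $\varepsilon+d_H(A,B)/\varepsilon$. So the preference is continuous.

Suppose it were represented by $\int\max_{p\in A}w_s(p)\,m(ds)$, where $m$ is a finite measure, each $w_s$ is continuous, and the integrands are integrable. Subtract $\max w_s$ from $w_s$ and discard the constant utilities. Normalizing as at the end of Lemma 4 produces an additive EU representation that is the law of a family of continuous functions. By Theorem 1, it equals $\nu$. But $\nu$ gives probability one to the event

$$\{u:\ u(0)<0=u(1),\text{ and }u(z)\in\{u(0),0\}\text{ for all rational }z\},$$

which contains no continuous function. $\square$

### D.4 Proof of Proposition 2

Let $M:=1/\min_cr(c)$, so that $u_s\ge-M$. By induction and dominated convergence, each $U_s^n$ is continuous with values in $[-M,0]$. Another induction gives

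$$0\le U_s^n-U_s\le M\,\mathbb E[\delta(s_1)\cdots\delta(s_n)\mid s_1=s].$$

The bound decreases in $n$ and its $\mu$-integral tends to zero. So $V$ is a uniform limit of continuous functions, and the same is true of $U_s$ for almost every $s$. $\square$

### D.5 Proof of Proposition 3

*(1) implies (2).* Let $d$ be the metric on $Z$, and let $\omega_u(\rho):=\sup\{|u(z)-u(z')|:d(z,z')<\rho\}$. By dominated convergence, we can choose $\rho_k\downarrow0$ with $\rho_0>\operatorname{diam}Z$ and $\int\omega_u(\rho_k)\,d\nu\le4^{-k}$ for $k\ge1$. Define

$$d':=\sum_{k\ge0}2^{-k}\min\{d/\rho_{k+1},1\}.$$

This is a metric that generates the same topology. If $\rho_{k+1}\le d(z,z')<\rho_k$, then $d'(z,z')\ge2^{-k}$. So the Lipschitz constant of $u$ for $d'$ is at most $\sum_k2^k\omega_u(\rho_k)$, which is integrable. Hence $V$ is Lipschitz.

*(2) implies (1).* Let $V$ be $L$-Lipschitz for a metric $d$, and let $D\subseteq Z$ be countable and dense. Almost every $u$ is finite on $D$, because $V$ is finite.

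Take a finite $J\subseteq D$ with at least two points, and let $p$ be uniform on $J$. For small $\varepsilon>0$, let $A$ consist of the lotteries obtained from $p$ by moving mass $\varepsilon/d(z,z')$ from $z'$ to $z$, for distinct $z,z'\in J$. Then $d_H(A,\{p\})\le\varepsilon$ and

$$V(A)-V(\{p\})=\varepsilon\int\operatorname{Lip}(u|_J)\,d\nu.$$

Letting $J$ increase to $D$ gives $\int\operatorname{Lip}(u|_D)\,d\nu\le L$. So $u|_D$ almost surely has a Lipschitz extension $\bar u$ to $Z$.

Each cell $F_t$ is the closure of an open set, so $D\cap F_t$ is dense in it. Apply continuity of $V$ to finite sets of degenerate lotteries increasing to $D\cap F_t$. This gives $\int\max_{F_t}u\,d\nu=\int\sup_{D\cap F_t}u\,d\nu$. Hence $\max_{F_t}u=\max_{F_t}\bar u$ for all $t$, almost surely, and so $u=\bar u$. Finally, $\|u\|_\infty\le\operatorname{Lip}(u)\operatorname{diam}Z$, because $\max u=0$. $\square$
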